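\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\aj}{aj}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
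\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title[Obstructions to smoothing pairs]{Obstructions to smoothing pairs over degenerate Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far a locally free sheaf on a possibly degenerate Calabi-Yau variety $X$ can follow a deformation of $X$. Suppose that $X$ has no vector fields and moves effectively over a smooth base $S$, all defined over $\overline{\mathbb{Q}}$. If $\dim X\geq 4$, we prove that every closed subscheme of $S$ is locally the exact locus over which some simple bundle deforms. If $\dim X=3$, this holds for every subscheme with the same tangent spaces as $S$, and that condition is necessary when the fibres over its generic points are smooth with trivial algebraic intermediate Jacobian. In particular, the smoothing of a pair can stop at any prescribed positive order. We also deduce that a complex Calabi-Yau variety of dimension at least three without vector fields is defined over a number field if and only if a single bundle obstructs all its deformations.
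\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
The Bogomolov-Tian-Todorov theorem says that Calabi-Yau manifolds have unobstructed deformations. Chan-Leung-Ma \cite{CLM} and Felten-Filip-Ruddat \cite{FFR} extended it to large classes of degenerate Calabi-Yau varieties, and so proved that these can be smoothed. Mirror symmetry asks for more. One would like to build B-branes on the smoothing from sheaves on the degenerate variety $X$, where they can be described combinatorially \cite{CMS}, and for this one has to know which pairs $(X,F)$ can be smoothed.

For a locally free sheaf $F$ on a toroidal crossing space, Chan and Ma \cite{CM} gave a sufficient condition, building on \cite{IM}: the pair is formally smoothable if $\Ext^2(F,F)_0=0$ and $(X,\det F)$ is formally smoothable. On a degenerate K3 surface the vanishing holds for every simple bundle. On a threefold, by Serre duality, it holds only for rigid ones.

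Without the vanishing, what is known consists mainly of examples. Thomas \cite{Thomas} found an obstructed stable bundle on a Calabi-Yau threefold. Answering questions of Felten \cite{Felten}, Zhang \cite{Zhang} recently showed that every strict projective Calabi-Yau manifold of dimension at least three carries a simple bundle for which the pair is obstructed. Those bundles are already obstructed on $X$, and they extend over every first order deformation of $X$. Bundles which restrict the deformations of $X$ itself were constructed on particular threefolds by Anderson-Gray-Lukas-Ovrut \cite{AGLO1,AGLO2}, with the aim of fixing the complex structure in heterotic compactifications.

This paper asks which loci in the moduli space of $X$ can be cut out by a bundle. We give a complete answer in dimension at least four, for $X$ without vector fields. In dimension three the answer is different and depends on the Abel-Jacobi map.

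\subsection{Main results}
We work over $\kk=\overline{\mathbb{Q}}\subset\CC$ unless stated otherwise. A {\em Calabi-Yau variety} is a connected projective Gorenstein scheme $X$ with $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$, having at worst double normal crossings outside a closed subset of codimension two. We write $d=\dim X$. A flat projective family $\cX\to S$ with fibre $X$ over $0\in S$ is {\em effective} if $X$ has no nonzero vector field and the Kodaira-Spencer map at $0$ is injective.

Let $\fM\to S$ be the stack of coherent sheaves on the fibres. A closed subscheme $Z\subset S$ through $0$ is the {\em obstruction locus} of a locally free sheaf $F$ on $X$ if, near $F$, the map $\fM\to S$ factors through a smooth morphism to $Z$. In other words, $F$ deforms without obstruction over $Z$, and no deformation of $F$ leaves $Z$.

Suppose $d=3$, and let $s$ be a complex point of $S$ with smooth fibre $X_s$. The algebraically trivial one-cycles sweep out a subtorus of the intermediate Jacobian, with tangent space $A(X_s)\subset H^2(\Omega^1_{X_s})\cong H^1(T_{X_s})^*$. Let $\mathfrak{a}_s\subset T_s^*S$ be the image of $A(X_s)$ under the transpose of the Kodaira-Spencer map. Our main geometric statement is the following.

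\begin{theorem}\label{thm:application}
Let $\cX\to S$ be an effective family of Calabi-Yau varieties over a smooth base, and let $Z\subset S$ be a closed subscheme through $0$.
\begin{enumerate}
\item If $d\geq4$, then $Z$ is an obstruction locus.
\item If $d=3$ and $T_sZ=T_sS$ for all $s\in Z$, then $Z$ is an obstruction locus.
\item If $d=3$ and $Z$ is an obstruction locus, then $(T_sZ)^\perp\subset\mathfrak{a}_s$ for all complex points $s\in Z$ near $0$ with $X_s$ smooth. Conversely, if $Z$ is integral and this inclusion holds at a complex point over its generic point, then $Z$ is an obstruction locus once $0$ is moved to a general point of $Z$.
\end{enumerate}
The bundles can be taken to be simple, with determinant a power of the polarization, and slope stable if $X$ is smooth.
\end{theorem}

We add some comments.
\begin{itemize}
\item Let $S$ be a curve with parameter $q$ and let $\cX$ be a smoothing. Take $Z=\Spec\kk[q]/(q^{k+1})$ with any $k\geq1$. We get a simple bundle which is unobstructed on $X$, has smoothable determinant, and extends to order $k$. It does not extend to order $k+1$, and it cannot be smoothed after any base change. Thus the hypothesis $\Ext^2(F,F)_0=0$ of \cite{CM} cannot be replaced by smoothness of the deformation space of $F$, even together with extendability to a fixed finite order.
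\item We have $\mathfrak{a}_s=0$ if $H^3(X_s,\mathbb{Q})$ has no nonzero Hodge substructure inside $H^{2,1}\oplus H^{1,2}$. When this holds at the generic points of $Z$, the condition in (2) is necessary near $0$ as well as sufficient. An unobstructed bundle on such a threefold always extends to first order, and is subject to no constraint beyond that.
\item For $d=2$ the criterion of \cite{CM} applies to all simple bundles whose determinant extends. So dimensions two, three and at least four behave in three different ways.
\item The hypotheses allow maximal degenerations. Let $D_i$ be a triangle of lines in a smooth cubic surface $\Sigma_i$, and put $X=(D_1\times\Sigma_2)\cup(\Sigma_1\times D_2)$. This is a normal crossing Calabi-Yau threefold with quadruple points and with $\mathcal{T}^1_X$ globally generated, as in \cite{CM}. It has no vector fields because the $\Sigma_i$ have none. A general anticanonical pencil through $X$ is effective, since its total space is smooth at general points of the double locus.
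\end{itemize}

Theorem \ref{thm:application} comes from a statement about arbitrary morphisms to $S$. Let $(Y,y)$ be a pointed scheme of finite type over $(S,0)$. We say that a sheaf $F$ on $X$ {\em has type $Y$} if there is a pointed $S$-scheme $Y'$ with smooth $S$-morphisms to $(Y,y)$ and to $(\fM,F)$. For a closed subscheme $Z\subset S$, having type $Z$ means having obstruction locus $Z$.

\begin{theorem}\label{thm:main}
Let $\cX\to S$ be an effective family of Calabi-Yau varieties, where $S$ is any locally closed subscheme of an affine space with coordinates $s_j$. In each of the following cases, $Y$ is the type of a simple locally free sheaf on $X$.
\begin{enumerate}
\item $d\geq4$ and $Y$ is arbitrary.
\item $d=3$ and $Y=\{\partial W/\partial z_1=\dots=\partial W/\partial z_l=0\}\subset\Af^l\times S$, where $W(z,s)$ is a function regular near $y$ whose derivatives $\partial W/\partial s_j$ vanish on $Y_{\mathrm{red}}$.
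\end{enumerate}
The determinant of the sheaf is a nonzero power of the polarization, and the sheaf is slope stable if $X$ is smooth.
\end{theorem}

Taking $W=\sum_i z_if_i(z',s)^2$ shows that in dimension three, too, every $Y\to S$ occurs up to nilpotents. The formulation is modelled on Vakil's Murphy's law \cite{Vakil}. That law concerns the singularities of a moduli space, whereas our subject is the map to $S$: the bundles in Theorem \ref{thm:application} have smooth deformation spaces on $X$. We also obtain an analogue of Belyi's theorem.

\begin{corollary}\label{cor:belyi}
Let $X$ be a Calabi-Yau variety over $\CC$ with $d\geq3$ and no nonzero vector field. Then $X$ is defined over a number field if and only if it carries a locally free sheaf $F$ such that every formal deformation of $(X,F)$ over $\CC[[q]]$ induces the trivial deformation of $X$. One can take $F$ simple, and slope stable if $X$ is smooth.
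\end{corollary}

So the complete fixing of moduli sought in \cite{AGLO2} is possible exactly at the algebraic points of the moduli space. We do not control the rank or the higher Chern classes of $F$, and we do not address the conditions that physics imposes on them.

The proofs have two parts. First we take a curve in $X$ whose isomorphism class determines, infinitesimally, both its embedding and the point of $S$. We glue further curves to it so that a linear series on the union exists only when prescribed polynomial equations hold. For $d\geq4$, every deformation of the associated kernel sheaf preserves the linear series, and this gives Theorem \ref{thm:main}(1).

For $d=3$, Serre duality can turn redundant equations into new deformations, so we impose only independent ones. These control the tangent space but not the obstructions. The obstructions are detected instead by a pairing which depends only on the class of the family in $K$-theory. In the second part we produce a class with the required pairing, using cdh descent for infinitesimal $K$-theory \cite{CHSW,CHW}.

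Several ingredients are classical. Equations are encoded by ruler constructions, following von Staudt and Mn\"ev as in \cite{Vakil}; Cartwright \cite{Cartwright} encoded plane configurations in linear series on degenerate curves. The analysis of nodes is in the spirit of \cite{HH}. Syzygies were used to pass from sheaves to bundles by Joyce-Song \cite{JS}, and stability comes from Rekuski's theorem \cite{Rekuski}. Our pairing underlies the $(-1)$-shifted symplectic form of \cite{PTVV}. Critical loci appear in dimension three for the reasons explained in \cite{BBJ,Clemens,JS}, and the link between obstructions and the Abel-Jacobi map is studied in \cite{BF,Clemens}.

\subsection{Outline of the paper}
\S\ref{sec:algebra} collects the deformation theory that we need, including the pairing. In \S\ref{sec:gluing} we carry out the gluing construction. Its outcome is Theorem \ref{thm:gluing}, which settles the case $d\geq4$ and reduces the case $d=3$ to $K$-theory. In \S\ref{sec:smoothing} we construct the $K$-theory class and prove the results stated above.

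\section*{Notation Summary}

\begin{notation}
Parameter schemes are of finite type over $S$ and carry a base point over $0$. We replace them by affine \'etale neighbourhoods of that point when convenient, and all assertions about them are made there. We write $\cX_Y=\cX\times_SY$ and $T^i_Y=\Ext^{i-1}(\LL_{Y/S},\kk(y))$. Thus $T^1_Y$ is the tangent space of the fibre over $0$. A small extension $A'\to A$ is a surjection of local Artinian $\cO_{S,0}$-algebras with residue field $\kk$ and kernel $(\epsilon)\cong\kk$.
\end{notation}

\begin{notation}
We assume $d\geq3$. We fix a relatively very ample $\cO(1)$ with $H^i(\cO_X(m))=0$ for $i,m>0$, and hence for $i<d$, $m<0$. A {\em split bundle} $V$ is a direct sum of powers of $\cO(1)$. It extends to $\cX$, and $\Ext^1(V,V)=0$. Serre duality $\Ext^i(A,B)\cong\Ext^{d-i}(B,A)^*$ holds on $X$ whenever $A$ or $B$ has finite projective dimension. Put $\Omega=\Omega_{\cX/\kk}|_X$. Effectivity says that the inclusion $X\to\cX$ has no first order deformation, that is,
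\begin{equation}\label{eqn:effective}
\Hom(\Omega,\cO_X)=0.
\end{equation}
\end{notation}

\section{Deformation theory of pairs}\label{sec:algebra}

Let $\cE$ be a perfect complex on $\cX_Y$ with restriction $E$ to $X$. Its Atiyah class relative to $\cX$ is a map $\cE\to\cE\otimes\LL_{Y/S}[1]$, which induces
$$\kappa^i:T^i_Y\to\Ext^i(E,E).$$
Suppose that $\cE$ is a sheaf flat over $Y$. Given a small extension and $g:\Spec A\to Y$, the map $\kappa^2$ sends the obstruction to lifting $g$ to the obstruction to lifting $g^*\cE$. The two sets of lifts are torsors under $T^1_Y$ and $\Ext^1(E,E)$, compatibly with $\kappa^1$ \cite[IV.3.1]{Illusie}. The infinitesimal criterion for smoothness therefore gives the following.

\begin{lemma}\label{lem:criterion}
If $\kappa^1$ is surjective and $\kappa^2$ is injective, then $Y\to\fM$ is smooth.
\end{lemma}

\begin{definition}
For $d=3$ and any perfect complex $\cE$ on $\cX_Y$, define
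$$\varpi_\cE:T^1_Y\times T^2_Y\to H^3(\cO_X),\qquad\varpi_\cE(v,o)=\tr\big(\kappa^1(v)\circ\kappa^2(o)\big).$$
We call $\varpi_\cE$ {\em nondegenerate} if $\varpi_\cE(\cdot,o)=0$ implies $o=0$.
\end{definition}

Nondegeneracy forces $\kappa^2$ to be injective. It is preserved by a smooth base change $Y'\to Y$, because such a map is surjective on $T^1$ and bijective on $T^2$.

\begin{lemma}\label{lem:pairing}
The pairing $\varpi_\cE$ is compatible with base change and is an additive function of $[\cE]\in K_0(\cX_Y)$. It vanishes if $\cE$ is pulled back from a parameter scheme smooth over $S$. It is unchanged when $\cE$ is tensored with a line bundle.
\end{lemma}

\begin{proof}
The class $\ch_2(\cE)=\frac12\tr(\At(\cE)^2)\in H^2(\cX_Y,\wedge^2\LL_{\cX_Y})$ is natural and additive \cite{BF}. Project it to forms relative to $\cX$ and restrict to $X$. Write $\LL_y$ for the derived fibre of $\LL_{Y/S}$. The component in
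\begin{equation}\label{eqn:component}
H^3(\cO_X)\otimes H^{-1}(\wedge^2\LL_y)=H^3(\cO_X)\otimes(T^1_Y)^*\otimes(T^2_Y)^*
\end{equation}
is $\varpi_\cE$, up to a universal sign. This proves the first assertion. The second holds because $T^2$ vanishes for a smooth $S$-scheme. Tensoring with a line bundle changes $\kappa^i$ by a map to $H^i(\cO_X)$, and this group is zero for $i=1,2$.
\end{proof}

We now return to arbitrary $d\geq3$ and pass from sheaves to bundles. When we deform a map from a split bundle $V$, the source stays equal to the pullback of $V$ from $\cX$.

\begin{lemma}\label{lem:mutation}
Let $V$ be a split bundle.
\begin{enumerate}
\item If $0\to K\to V\xrightarrow{u}F\to0$ is exact and $\Ext^2(F,V)=0$, then taking kernels is a smooth map from deformations of $(F,u)$ to deformations of $K$.
\item If $0\to V\xrightarrow{u}F\to Q\to0$ is exact and $\Ext^2(F,V)=0$, then taking cokernels is a smooth map from deformations of $(F,u)$ to deformations of $Q$.
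\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Ext^1(V,V)=0$, we have $\Ext^1(K,V)=0$ in (1) and $\Ext^2(Q,V)=0$ in (2). Suppose a lift of $K$ across a small extension is given. Its map to $V$ lifts, as the obstruction lies in $\Ext^1(K,V)$. The lifted map is injective with flat cokernel, because it is injective on $X$. Similarly, given a lift of $Q$, the extension class lifts, as the obstruction lies in $\Ext^2(Q,V)$.
\end{proof}

\begin{proposition}\label{prop:bundle}
Suppose that $Y$ is the type of a sheaf $F$ of finite projective dimension, with $\det F$ a power of $\cO(1)$. Then $Y$ is the type of a simple locally free sheaf whose determinant is a nonzero power of $\cO(1)$, and which is slope stable if $X$ is smooth.
\end{proposition}

\begin{proof}
Let $V$ be a sum of copies of $\cO(-m)$ with $m\gg0$. Then $\Ext^1(V,F)=0$, so forgetting a map $V\to F$ is smooth. Also $\Ext^2(F,V)=\Ext^{d-2}(V,F)^*=0$. Hence both operations of Lemma \ref{lem:mutation} preserve the type. They also keep the determinant a power of $\cO(1)$.

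Taking kernels repeatedly, we may assume that $F$ is locally free of some rank $r\geq2$. Let $Q$ be the cokernel of a general map $\cO(-m)^{r-1}\to F$. It has projective dimension at most one and is invertible outside a closed subset of codimension two. Since $X$ is Cohen-Macaulay, $Q$ is torsion-free and its endomorphisms are scalars.

Finally take a new $m\gg0$, and let $K$ be the kernel of $V=H^0(Q(m))\otimes\cO(-m)\to Q$. It is locally free, and its determinant is a negative power of $\cO(1)$. Since $\Ext^1(Q,V)=0$, every endomorphism of $K$ extends to $V$. After subtracting a scalar, the extension induces zero on $Q$. It then lies in $\Hom(V,K)=0$, so $K$ is simple. For smooth $X$ we use Rekuski's theorem \cite{Rekuski}: if $Q$ is torsion-free of rank one on a smooth projective variety, the kernel of the evaluation map of $Q(m)$ is slope stable for $m\gg0$.
\end{proof}

\section{Gluing construction of a sheaf with prescribed deformations}\label{sec:gluing}

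\subsection{Curves}\label{sec:curves}
We call a nonempty curve $C\subset X$ {\em admissible} if it is nodal and regularly embedded and $\Hom(\Omega,\cO_C)=0$. By \eqref{eqn:effective}, the last condition holds if $\Ext^1(\Omega,I_C)=0$. Smooth points of a regularly embedded curve are smooth points of $X$. Let $\cH$ be the relative Hilbert scheme of $\cX/S$.

A {\em complete intersection of degree $a$} is a curve $G$ cut out by $d-1$ sections of $\cO(a)$. It has $N_G=\cO_G(a)^{d-1}$ and $\omega_G=\cO_G((d-1)a)$. The Koszul complex gives $H^1(I_G)=H^1(I_G(a))=0$. So $G$ is connected, and each section of $N_G$ comes from a change of the equations. The space of equations is smooth over $S$, so it maps smoothly to $\cH$.

For $a\gg0$, a general $G$ is nodal by Bertini's theorem. It has no rational component, by adjunction on the normalization of $X$. It is also admissible, by the Koszul complex and the vanishing of
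$$\Ext^i(\Omega,\cO(-ia))=H^{d-i}(\Omega(ia))^*,\qquad1\leq i\leq d-1.$$

\begin{lemma}\label{lem:degeneracy}
Let $d=3$ and let $\cE$ be a perfect complex on $\cX_Y$. There is a flat family of curves $\mathcal{C}\subset\cX_Y$ with admissible central fibre such that $\varpi_{\cO_\mathcal{C}}=-\varpi_\cE$.
\end{lemma}

\begin{proof}
As $\cX_Y$ is quasi-projective, $[\cE]$ is the class of a vector bundle minus that of a split bundle. By Lemma \ref{lem:pairing} we may assume that $\cE$ is a bundle of rank $r\geq2$. For $m\gg0$, take $r-1$ general sections of $E(m)$ and lift them to $\cX_Y$. By Bertini's theorem, on $X$ their rank drops by one along a curve $C$, and nowhere by more. This curve misses the bad subset of codimension two, is transverse to the double locus, and is smooth elsewhere. So it is nodal and regularly embedded. The degeneracy locus $\mathcal{C}$ of the lifted sections is therefore flat over $Y$. With $\mathcal{N}=\det(\cE(m))$ we have
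$$0\to(\mathcal{N}^{-1})^{r-1}\to\cE(m)\otimes\mathcal{N}^{-1}\to I_\mathcal{C}\to0,$$
and Lemma \ref{lem:pairing} gives the formula. On $X$, the first two terms are twists of fixed bundles by $\cO(-rm)$ and $\cO(-(r-1)m)$. By Serre duality and Serre vanishing, $\Ext^2(\Omega,\cdot)$ vanishes on the first and $\Ext^1(\Omega,\cdot)$ on the second. Hence $\Ext^1(\Omega,I_C)=0$.
\end{proof}

\subsection{Coordinates and equations}\label{sec:coordinates}
Fix an $S$-morphism $Y\to\cH$ sending $y$ to an admissible curve $C_0$. A general projection of a sufficiently ample embedding of $C_0$ gives an unramified map $\varphi:C_0\to\PP^2$ such that $L_0:=\varphi^*\cO_{\PP^2}(1)$ has $H^1(L_0)=0$. Its normal sheaf $N_\varphi$ is invertible. Choose distinct smooth points $p_1,\dots,p_n\in\varphi^{-1}(\Af^2)$, so many that $H^0(N_\varphi(-\sum p_i))=0$.

Let $\cR$ parametrize a point of $\cH$, a map from the corresponding curve to $\PP^2$, and $n$ points on that curve. We base $\cR$ at the data just chosen. The Euler sequence gives $H^1(\varphi^*T_{\PP^2})=0$, so $\cR\to\cH$ is smooth.

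\begin{lemma}\label{lem:reading}
The evaluation map $\mathrm{ev}:\cR\to\Af^{2n}$ is injective on the whole Zariski tangent space of $\cR$, including the directions along $S$.
\end{lemma}

\begin{proof}
Take a tangent vector in the kernel. The underlying deformation of the abstract curve with its map to $\PP^2$ is classified by a section of $N_\varphi$. This section vanishes at each $p_i$, so it is zero. Thus the deformation of $(C_0,\varphi)$ is trivial. The marked points are constant because $\varphi$ is unramified. What remains is a deformation of the map $C_0\to\cX$, which is trivial because $\Hom(\Omega,\cO_{C_0})=0$.
\end{proof}

\begin{lemma}\label{lem:equations}
There are an integer $m$, polynomials $f_1,\dots,f_c$ over $\mathbb{Z}$ in $2n+2m$ variables, and a morphism over $\cH$
$$\iota:Y\to\cZ:=\{f_j\circ(\mathrm{ev}\times\mathrm{id})=0\text{ for all }j\}\subset\cR\times\Af^{2m},$$
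which can be chosen to satisfy either one of the following.
\begin{enumerate}
\item[(a)] $\iota$ is a local isomorphism.
\item[(b)] $\iota$ induces $T^1_Y\cong T^1_\cZ$, and the $df_j$ are independent on $T^1_{\cR\times\Af^{2m}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $Y\to\cH$ to $\cR$, and choose a closed embedding of $Y$ in an affine space. The scheme $Y$, this embedding and the map $Y\to\Af^{2n}$ are defined over a number field. Adjoin a primitive element of that field as a constant coordinate, and add a zero coordinate if needed for parity. We obtain $\iota:Y\to\cR\times\Af^{2m}$ and a closed embedding $Y\subset\Af^{2n+2m}$ whose distinct Galois conjugates are disjoint. Their union is defined over $\mathbb{Q}$. So near $y$ the ideal of $Y$ is generated by polynomials over $\mathbb{Z}$.

For (a), use all the generators. Then $\cZ\to Y$ is unramified by Lemma \ref{lem:reading}, so its section $\iota$ is an open immersion.

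For (b), Lemma \ref{lem:reading} shows that the differentials of the generators cut out $T_yY$ in the tangent space of $\cR\times\Af^{2m}$. As $\iota$ is an $S$-morphism, they cut out $T^1_Y$ in $T^1_{\cR\times\Af^{2m}}$. Keep a subset whose differentials form a basis of the annihilator of $T^1_Y$ there.
\end{proof}

Next we express the equations by incidences. Start with the frame
$$(0,0),\quad(1,1),\quad[1:0:0],\quad[0:1:0]$$
in $\PP^2$ and with $n+m$ {\em initial points} in $\Af^2$. A {\em step} adds two distinct lines, each joining two distinct earlier points, together with their intersection point. A {\em test} adds the line joining two distinct earlier points and requires a third earlier point to lie on it. Each added point or line gets a new label, even if its position has occurred before. Thus every line carries exactly three point labels, which occupy at least two positions.

\begin{lemma}\label{lem:ruler}
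There is a finite sequence of steps, valid for all positions of the initial points, followed by $c$ tests whose equations in the coordinates of the initial points are $f_1=\dots=f_c=0$.
\end{lemma}

\begin{proof}
We can draw the diagonal, the line at infinity, and the horizontal and vertical lines through any constructed affine point. So if $a$ and $b$ occur as coordinates of constructed points, we can construct $(a,b)$. The line through $(0,0)$ and $(1,e)$ meets the line at infinity in $[1:e:0]$. The line joining this point to $(0,b)$ meets the vertical line through $(a,0)$ in $(a,ae+b)$. For $e=b=1$ the same line meets the horizontal axis in $(-1,0)$. None of these steps degenerates for any values of $a,b,e$. We can thus construct $(f_j,0)$, and test whether it lies on the vertical axis.
\end{proof}

Let $\mathsf{P}$ and $\mathsf{L}$ be the sets of labels of points and lines. Place the initial points at the image of $y$ in $\Af^{2n+2m}$, so that the first $n$ of them are $P_i=\varphi(p_i)$. Every label then has a position, and all tests are satisfied.

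\subsection{Construction of the linear series}\label{sec:series}
We introduce one curve for each label.

For $\ell\in\mathsf{L}$, choose a general complete intersection $G_\ell$ of large degree. These curves are disjoint from each other and from $C_0$. Let $g$ be the arithmetic genus of $G_\ell$. Choose $g$ smooth points imposing independent conditions on $H^0(\omega_{G_\ell})$, and one more smooth point, and let $\Delta_\ell$ be their sum. Then $L_\ell=\cO(\Delta_\ell)$ has $H^1(L_\ell)=0$, and $H^0(L_\ell)$ has a basis $1,h_\ell$.

The function $h_\ell$ is nonconstant on some component. It has degree at least two there, since that component is not rational. Using general fibres of $h_\ell$, we can therefore choose three distinct smooth points $p_{P\ell}\notin\Delta_\ell$ at which $h_\ell$ is \'etale, one for each label $P$ on $\ell$, and a basis $a_\ell,b_\ell$ of the plane in $\kk^3$ over $\ell$, such that
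$$\sigma_\ell:=a_\ell+h_\ell b_\ell\in H^0(L_\ell)^3$$
represents $P$ at $p_{P\ell}$.

For $P\in\mathsf{P}$, let $B_P$ consist of the points $p_{P\ell}$, together with $p_i$ if $P=P_i$. Choose, one after another, general complete intersections $D_P$ through $B_P$. We take the degree $a$ so large that $I_{B_P}(a)$ is globally generated and $B_P$ imposes independent conditions on $H^0(\cO_X(a))$. By Bertini's theorem, $D_P$ is nodal and smooth along $B_P$. It meets the previously chosen curves exactly in $B_P$, with distinct tangents. As above, choose a reduced divisor $\Delta_P$ of smooth points outside $B_P$ such that $L_P=\cO(\Delta_P)$ has $H^1(L_P)=0$ and $H^0(L_P)=\kk$. Let $\sigma_P\in\kk^3=H^0(L_P)^3$ represent $P$.

The union $C=C_0\cup\bigcup G_\ell\cup\bigcup D_P$ is nodal and regularly embedded. We refer to $C_0$, the $G_\ell$ and the $D_P$ as its {\em pieces} $C_v$, and to the points of $B=\bigcup B_P$ as its {\em joints}. Let $\sigma_0\in H^0(L_0)^3$ be the triple defining $\varphi$. Each $L_v$ is trivialized at the joints: by the last entry of $\sigma_0$ on $C_0$, and by the section $1$ on the other pieces. At a joint $p\in C_v\cap D_P$ there is a unique $\alpha_p\in\kk^*$ with
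\begin{equation}\label{eqn:matching}
\sigma_v(p)=\alpha_p\,\sigma_P.
\end{equation}
Gluing by these constants gives a line bundle $L$ on $C$, with an exact sequence
\begin{equation}\label{eqn:glued}
0\to L\to\bigoplus_vL_v\to\bigoplus_{p\in B}\cO_p\to0,
\end{equation}
and a triple $\sigma\in H^0(L)^3$.

Now let the data vary, without imposing \eqref{eqn:matching}. Let $\cU$ parametrize, in this order:
\begin{itemize}
\item a point of $\cR$;
\item for each $\ell$, equations for $G_\ell$, the points of $\Delta_\ell$, the triple $\sigma_\ell$ and the three points $p_{P\ell}$;
\item for each $P$, equations for a curve $D_P$ through $B_P$, the points of $\Delta_P$ and the vector $\sigma_P$;
\item the constants $\alpha_p$.
\end{itemize}
Each choice is smooth over the preceding ones, because $H^1(L_v)=0$ and each $B_P$ imposes independent conditions. We extend $h_\ell$ over the space of the pairs $(G_\ell,\Delta_\ell)$. Then $a_\ell,b_\ell$ are coordinates for $\sigma_\ell$, and $h_\ell(p_{P\ell})$ is an \'etale coordinate for $p_{P\ell}$. The sequence \eqref{eqn:glued} defines a flat family $\mathcal{L}$ on $\cX_\cU$. Let $\cG\subset\cU$ be the subscheme defined by \eqref{eqn:matching}.

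\begin{proposition}\label{prop:series}
Regard $L$ as a sheaf on $X$.
\begin{enumerate}
\item There is a smooth morphism $\cG\to\cZ$ over $\cH$.
\item The map from $\cG$ to deformations of $(L,\sigma)$ is smooth.
\item In case (b) of Lemma \ref{lem:equations}, composition with $\sigma$ is a surjection $\Ext^1(L,L)\to H^1(L)^3$.
\item If $d=3$, then $\varpi_\mathcal{L}=\varpi_{\cO_{\mathcal{C}_0}}$, where $\mathcal{C}_0$ is the family of curves pulled back from $\cH$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map from $\cU$ which records the point of $\cR$, the vectors $\sigma_P,a_\ell,b_\ell$, and the numbers $h_\ell(p_{P\ell})$ and $\alpha_p$ is smooth. At a joint $p=p_{P\ell}$, complete $a_\ell,b_\ell$ to a basis by a constant vector $e$, and write $\sigma_P=\lambda a_\ell+\mu b_\ell+\nu e$. Here $\lambda$ is invertible, and \eqref{eqn:matching} is equivalent to
$$\alpha_p=1/\lambda,\qquad h_\ell(p)=\mu/\lambda,\qquad\nu=0.$$
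The last equation is the incidence $P\in\ell$. At a joint $p_i$, equation \eqref{eqn:matching} determines $\alpha_{p_i}$ and says that $P_i=\varphi(p_i)$.

After eliminating the coordinates $\alpha_p$ and $h_\ell(p)$, we are left with incidence equations pulled back from $\cR\times(\PP^2)^{\mathsf{P}}\times(\check\PP^2)^{\mathsf{L}}$. Omit the last incidence of each test. The other equations can be solved successively, two at a time, for the $P_i$ and for the added lines and points. The remaining parameters are the point of $\cR$, the frame, and $m$ initial points. Apply to them the projective transformation which makes the frame standard. This identifies the solution space, over $\cH$, with an open subset of $\mathrm{PGL}_3\times\cR\times\Af^{2m}$. By Lemma \ref{lem:ruler}, the omitted equations become $f_1=\dots=f_c=0$. This proves (1).

(2) Take a small extension, an $A$-point of $\cG$, and a lift $(L',\sigma')$ to $A'$ of the corresponding pair. The sheaf $L'$ is flat and locally cyclic, so it is a line bundle on a flat lift $C'$ of the curve.

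We claim that $C'$ smooths no joint. Fix $D=D_P$, of degree $a$, and lift its equations from $A$ to $A'$ to get a curve $D'$. Away from $B_P$, the lifts $C'$ and $D'$ differ by a section of $N_D$. At $p\in B_P$, choose formal coordinates $x_1,\dots,x_d$ on $\cX_{A'}$ in which $D'$ is the $x_1$-axis and the other piece over $A$ is the $x_2$-axis. Then $C'$ has equations
$$x_1x_2=\epsilon\beta_2,\qquad x_i=\epsilon\beta_i\quad(i\geq3),$$
and our section is $(\beta_2/x_1,\beta_3,\dots,\beta_d)$. It therefore lies in $H^0(N_D(B_P))$. But $B_P$ imposes independent conditions on the sections of $\omega_D(-a)=\cO_D((d-2)a)$. By Riemann-Roch, $H^0(N_D(B_P))=H^0(N_D)$. Hence $\beta_2(p)=0$. On $C$ we may write $\beta_2=x_1\gamma_2+x_2\gamma_1$, and the first equation becomes $(x_1-\epsilon\gamma_1)(x_2-\epsilon\gamma_2)=0$. This proves the claim.

So $C'$ is a union of flat lifts of the pieces, meeting along sections. By \S\ref{sec:curves}, the equations of the complete intersections lift to equations of their lifts. On each of these pieces the section $1$ lifts to $L'$, because $H^1(L_v)=0$, and this gives a lift of $\Delta_v$. On the lift of $C_0$, the triple $\sigma'$ defines a lift of $\varphi$. The gluing constants of $L'$ and the restrictions of $\sigma'$ supply the remaining data. We obtain an $A'$-point of $\cG$ inducing $(L',\sigma')$.

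(3) In case (b), the elimination in (1) shows that the $3|B|$ scalar equations \eqref{eqn:matching} have independent differentials on $T^1_\cU$. That is, they define a surjection $T^1_\cU\to(\kk^B)^3$. For $w\in T^1_\cU$, the class $\kappa^1(w)\circ\sigma\in H^1(L)^3$ is the obstruction to extending $\sigma$ in the direction $w$. By \eqref{eqn:glued}, it is, up to sign, the image of $w$ under
$$T^1_\cU\to(\kk^B)^3\to H^1(L)^3.$$
The second map is surjective as well, since $H^1(L_v)=0$ for all $v$.

(4) Apply Lemma \ref{lem:pairing} to \eqref{eqn:glued}. The families $\cO_p$ are pulled back from the smooth locus of $\cX\to S$. The families $L_\ell$ and $L_P$ are pulled back from spaces of equations and divisors, which are also smooth over $S$. Finally, a general line in $\PP^2$ shows that in $K$-theory the family $L_0$ differs from $\cO_{\mathcal{C}_0}$ by a sum of families of smooth points.
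\end{proof}

\subsection{The kernel sheaf}

\begin{theorem}\label{thm:gluing}
Suppose that $d\geq4$, or that $d=3$ and $\cX_Y$ carries a perfect complex with nondegenerate pairing. Then $Y$ is the type of a locally free sheaf with the properties listed in Proposition \ref{prop:bundle}.
\end{theorem}

\begin{proof}
If $d\geq4$, let $C_0$ be an admissible complete intersection. Lift its equations to get $Y\to\cH$, and use case (a) of Lemma \ref{lem:equations}. If $d=3$, take $Y\to\cH$ from Lemma \ref{lem:degeneracy} and use case (b). In both cases we get $(L,\sigma)$ and $\cG$ as above.

Choose $e\gg0$ with $H^1(L(e))=0$, and complete $\sigma$ to a surjection
$$u:V=\cO^3\oplus\cO(-e)^N\to L.$$
Let $F=\ker u$. It has finite projective dimension. Also $\det F=\det V$, because $L$ is supported in codimension at least two. Let $Y'$ be the vector bundle over $Y\times_\cZ\cG$ parametrizing $N$ sections of $\mathcal{L}(e)$. By Proposition \ref{prop:series}(1), $Y'$ is smooth over $Y$. It carries a flat family $\mathcal{F}$ of kernels with central fibre $F$. By Proposition \ref{prop:bundle}, it is enough to show that $Y'\to\fM$ is smooth.

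Let $d\geq4$. Then $Y\times_\cZ\cG=\cG$ near the base point, so $Y'$ maps smoothly to deformations of $(L,u)$ by Proposition \ref{prop:series}(2). Since $L$ is supported on a curve, $\Ext^2(L,V)=\Ext^{d-2}(V,L)^*=0$. We conclude by Lemma \ref{lem:mutation}(1).

Let $d=3$. We check the hypotheses of Lemma \ref{lem:criterion}. By Lemma \ref{lem:pairing} and Proposition \ref{prop:series}(4),
$$\varpi_\mathcal{F}=-\varpi_\mathcal{L}=-\varpi_{\cO_{\mathcal{C}_0}}.$$
This is the pullback of the given pairing, so it is nondegenerate and $\kappa^2$ is injective.

By Proposition \ref{prop:series}(3), the map $u^*:\Ext^1(L,L)\to\Ext^1(V,L)$ is surjective. So its transpose $u_*:\Ext^2(L,V)\to\Ext^2(L,L)$ is injective. Let $i:F\to V$ be the inclusion, and let $\delta:\Ext^1(F,\cdot)\to\Ext^2(L,\cdot)$ be the connecting map. For $w\in\Ext^1(F,F)$ we have
$$u_*\delta(i\circ w)=\delta(u\circ i\circ w)=0.$$
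Hence $\delta(i\circ w)=0$, and $i\circ w=0$ because $\Ext^1(V,V)=0$. Therefore $w$ comes from $\Hom(F,L)$, that is, from a first order deformation of $(L,u)$ on $X$. Now $T^1_Y=T^1_\cZ$ implies $T^1_{Y\times_\cZ\cG}=T^1_\cG$. So by Proposition \ref{prop:series}(2), this deformation comes from $T^1_{Y'}$. Thus $\kappa^1$ is surjective.
\end{proof}

\section{Smoothing of pairs}\label{sec:smoothing}

\subsection{Construction of a $K$-theory class from a potential}\label{sec:ktheory}
Let $T$ be a quasi-projective $\kk$-scheme, and let $L\Omega_T^{\leq1}=[\cO_T\to\LL_T]$ be its derived de Rham complex modulo forms of degree at least two. The de Rham differential gives a connecting map
$$\partial:H^3(T,L\Omega^{\leq1}_T)\to H^2(T,\wedge^2\LL_T).$$

\begin{lemma}\label{lem:cdh}
Suppose that $\theta\in H^3(T,L\Omega_T^{\leq1})$ maps to zero in $H^3(T_{\mathrm{red}},[\cO\to\Omega^1])$. Then $\partial\theta=\ch_2(\cE)$ for a perfect complex $\cE$ on $T$.
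\end{lemma}

\begin{proof}
Since $\kk$ is algebraic over $\mathbb{Q}$, differentials over $\kk$ and over $\mathbb{Q}$ agree. In the Hodge decomposition \cite{Loday,Weibel}, the source and target of $\partial$ are the summands $HC^{(1)}_{-1}(T)$ and $HH_0^{(2)}(T)$ of cyclic and Hochschild homology. Up to a nonzero rational factor, $\partial$ is Connes' operator $HC_{-1}\to HN_0\to HH_0$.

For a presheaf of spectra $H$, let $\mathcal{F}_H$ be the fibre of the map from $H$ to its cdh sheafification. By \cite[Theorem 1.6]{CHW}, which rests on \cite{CHSW}, the Chern character and Connes' operator induce equivalences
$$\mathcal{F}_K(T)\xrightarrow{\ \sim\ }\mathcal{F}_{HN}(T)\xleftarrow{\ \sim\ }\mathcal{F}_{HC}(T)[1].$$
By \cite[Theorem 2.2]{CHW}, the cdh version of $HC^{(1)}_{-1}(T)$ is $H^3_{\mathrm{cdh}}(T,[\cO\to\Omega^1])$. This group is the same for $T$ and $T_{\mathrm{red}}$, so $\theta$ maps to zero in it. Hence $\theta$ lifts to $\pi_{-1}\mathcal{F}_{HC}(T)\cong\pi_0\mathcal{F}_K(T)$. After rescaling $\theta$, we get a class in $K_0(T)$ whose Chern character in $HH_0(T)$ is the given element $\partial\theta$.

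The weight two part of this Chern character is $\frac12\tr(\At^2)$. On a smooth variety this follows from the splitting principle, and every vector bundle on $T$ is pulled back from a smooth variety.
\end{proof}

\begin{proposition}\label{prop:potential}
Let $Y$ and $W$ be as in Theorem \ref{thm:main}(2). Then $T=\cX_Y$ carries a perfect complex with nondegenerate pairing.
\end{proposition}

\begin{proof}
Write $W_j=\partial W/\partial s_j$ and $J=(\partial W/\partial z_i)_i$. All partial derivatives of $W$ vanish on $Y_{\mathrm{red}}$, so $W$ is locally constant there. We subtract a constant and assume that $W$ vanishes on $Y_{\mathrm{red}}$.

We take $S$ and $Y$ affine. Coherent cohomology on $\cX$ and $T$ then vanishes above degree three, and $H^3$ is right exact. By \eqref{eqn:effective} and Serre duality, $H^3(X,\Omega)=0$. By Nakayama's lemma, $H^3(\cX,\Omega_{\cX/\kk})=0$ after shrinking $S$.

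Embed $\cX$, with ideal $\mathcal{I}$, in the product $M$ of a projective space with an open subset of the affine space containing $S$. The conormal sequence shows that
$$d:H^3(\mathcal{I}/\mathcal{I}^2)\to H^3(\Omega_M|_\cX)$$
is surjective. Choose $\eta\in H^3(\cO_\cX)$ with nonzero restriction to $X$. Fix a finite affine cover, with \v{C}ech differential $\check\delta$. By the surjectivity, we can find a $3$-cocycle $\tilde\eta$ in $\cO_M/\mathcal{I}^2$ lifting $\eta$, $3$-cocycles $\nu_j$ in $\mathcal{I}/\mathcal{I}^2$, and $2$-cochains $\mu,\mu_j$ in $\Omega_M|_\cX$ such that
\begin{equation}\label{eqn:cochains}
d\tilde\eta=\check\delta\mu,\qquad\tilde\eta\,ds_j-d\nu_j=\check\delta\mu_j.
\end{equation}

The scheme $T$ is defined in an open subset $M'$ of $M\times\Af^l$ by the ideal $\mathcal{J}=\mathcal{I}+J$. Truncating $\LL_T$ gives a map
$$L\Omega_T^{\leq1}\to\mathcal{D}:=[\cO_{M'}/\mathcal{J}^2\xrightarrow{\ d\ }\Omega_{M'}|_T].$$
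Its fibre $(\tau_{\leq-2}\LL_T)[-1]$ has coherent cohomology sheaves in negative degrees only. So the map is an isomorphism on $H^3$. On $T$ we have $dW=\sum_jW_j\,ds_j$ and $\nu_j\,dW_j=0$. Together with \eqref{eqn:cochains}, this shows that
$$\theta=\Big(W\tilde\eta-\sum_jW_j\nu_j,\ \ W\mu+\sum_jW_j\mu_j\Big)$$
is a $3$-cocycle in $\mathcal{D}$. Every term is a multiple of $W$ or of some $W_j$. So $\theta$ restricts to the zero cochain in $[\cO\to\Omega^1]$ on $T_{\mathrm{red}}$. Lemma \ref{lem:cdh} gives $\cE$ with $\ch_2(\cE)=\partial\theta$.

To compute $\varpi_\cE$, we pass to forms relative to $\cX$. By flatness, the derived de Rham complex of $T/\cX$ is obtained from that of $Y/S$ by tensoring with $\cO_\cX$ over $\cO_S$. The cochains $\nu_j,\mu,\mu_j$ map to zero in
$$[\cO_{\cX\times\Af^l}/J^2\to\textstyle\bigoplus_i\cO_T\,dz_i].$$
Hence $\theta$ maps to $\eta\otimes[W]$, where $[W]\in H^0(L\Omega^{\leq1}_{Y/S})$ is the class of $W$ modulo $J^2$.

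Resolve $\cO_Y$ by a free differential graded algebra over $\cO_{\Af^l\times S}$ whose generators $\zeta_i$ in degree $-1$ map to $\partial W/\partial z_i$. Then $[W]$ is represented by $(W,\pm\sum_i\zeta_i\,dz_i)$, so $\partial[W]=\pm\sum_id\zeta_i\wedge dz_i$.

Let $H$ be the Hessian of $W$ in the variables $z$ at $y$. Then $T^1_Y=\ker H\subset\kk^l$. The space $T^2_Y$ is the quotient of $\Hom(J,\kk(y))$ by the directional derivatives $\partial_w$ with $w\in\kk^l$. Taking the component \eqref{eqn:component}, we find
$$\varpi_\cE(v,o)=\pm\,o(\partial_vW)\,\eta|_X.$$
Suppose that this vanishes for all $v\in\ker H$. Since $H$ is symmetric, the linear form $v\mapsto o(\partial_vW)$ on $\kk^l$ equals $H(w,\cdot)$ for some $w$. Then $o$ and $\partial_w$ agree on the generators of $J$, so $o=0$ in $T^2_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:gluing}, using Proposition \ref{prop:potential} when $d=3$.
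\end{proof}

\subsection{Proof of Theorem \ref{thm:application} -- obstruction loci and the Abel-Jacobi map}
Part (1) is Theorem \ref{thm:main}(1) with $Y=Z$.

For part (2), let $f_1,\dots,f_l$ generate the ideal of $Z$ in $S$. By hypothesis, their differentials on $S$ vanish at the points of $Z$. As $S$ is smooth, we can extend the $f_i$ to a neighbourhood of $0$ in the ambient affine space so that their derivatives along a complement of $TS$ vanish on $S$. Then $W=\sum_iz_if_i(s)$ satisfies the hypothesis of Theorem \ref{thm:main}(2), with $Y=\Af^l\times Z$. The resulting bundle has type $Z$.

For part (3), let $E$ be a vector bundle on a smooth complex fibre $X_s$. For $v\in\Ext^1(E,E)$, put
$$\aj(v)=\tr(v\circ\At(E))\in H^2(\Omega^1_{X_s}).$$
The obstruction to extending $E$ in a direction $\xi\in T_sS$ is the contraction $\mathrm{ob}(\xi)$ of $\At(E)$ with the Kodaira-Spencer class of $\xi$. Therefore
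\begin{equation}\label{eqn:aj}
\tr(v\circ\mathrm{ob}(\xi))=\pm\langle\xi,\aj(v)\rangle.
\end{equation}

The space $A(X_s)$ is spanned by the classes $\aj(v)$ with $v$ tangent to a family of bundles over a smooth algebraic curve. To see this, extend such a family to a coherent sheaf on $X_s\times\Gamma$, where $\Gamma$ is a smooth projective curve. Its class $\ch_2$ has a component in $H^2(\Omega^1_{X_s})\otimes H^0(\Omega^1_\Gamma)$. This component is the differential of the Abel-Jacobi map of the cycle $\ch_2$, and its value on a tangent vector is $\pm\aj(v)$. Conversely, the classes $\ch_2$ of bundles on $X_s\times\Gamma$ span the classes of all cycles of codimension two.

Suppose that $Z$ is an obstruction locus. For $s\in Z$ near $0$, there is a bundle $E$ on $X_s$ at which $\fM$ is smooth over $Z$. So $\xi\in T_sZ$ if and only if $\mathrm{ob}(\xi)=0$. By Serre duality and \eqref{eqn:aj}, this holds if and only if $\xi$ annihilates every $\aj(v)$. Since $E$ is unobstructed on $X_s$, every $v$ is tangent to a family over a smooth curve. Hence $(T_sZ)^\perp\subset\mathfrak{a}_s$.

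Conversely, let $Z$ be integral, and suppose that the inclusion holds at a complex point $s$ over its generic point. Take a direct sum of finitely many families over curves. We get a bundle on $X_s$, varying over a smooth complex variety, for which the image of $\aj$ at some point contains $(T_sZ)^\perp$. This family is defined over a finitely generated extension of $\kk(Z)$. It therefore spreads out to a bundle $\cE$ on $\cX_Y$, where $Y$ is smooth over a smooth open subset of $Z$. We shrink that open subset so that the fibres over it are smooth Calabi-Yau threefolds at which the family is effective.

The fibres of $\cE$ extend along $Z$. By \eqref{eqn:aj}, $\aj$ thus maps the relative tangent bundle of $Y$ into the conormal bundle of $Z$. This map is surjective at one point, hence on a nonempty open set. Take as base point any $\kk$-point of that open set. There $T^2_Y$ is the normal space of $Z$ in $S$, and $\kappa^2$ is induced by $\mathrm{ob}$. By \eqref{eqn:aj}, $\varpi_\cE$ is nondegenerate. Theorem \ref{thm:gluing} gives a bundle of type $Y$, and hence of type $Z$. \qed

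\subsection{Proof of Corollary \ref{cor:belyi}}
Consider the algebraic stack of polarized projective schemes over $\kk$, rigidified along the scalar automorphisms of the polarization. It is locally of finite type. It is Deligne-Mumford near $X$, since $X$ has no vector fields. As $H^1(\cO_X)=0$, its tangent space at $X$ embeds in the space of first order deformations of $X$.

Suppose that $X$ is defined over $\kk$. An \'etale chart $S$ centred at $X$, possibly singular, carries an effective family. We apply Theorem \ref{thm:main}, with $Y=\{0\}$ if $d\geq4$ and with $W=\sum_jz_js_j^2$ if $d=3$. We get a bundle $F$ near which the functions $s_j^2$ vanish on $\fM$.

Take a formal deformation of $(X,F)$ over $\CC[[q]]$. The line bundle $\det F$ is a nonzero power of $\cO(1)$. Obstructions to lifting line bundles are additive, and lifts are unique, so $\cO(1)$ extends as well. The deformation of $X$ is thus classified by power series $s_j(q)$. They satisfy $s_j(q)^2=0$, so they vanish and the deformation is trivial.

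Now suppose that $X$ is not defined over $\kk$, and let $F$ be any bundle on it. Spread out $(X,\cO(1),F)$ over a smooth integral $\kk$-variety, so that the given data lie over its generic point. The classifying map of the polarized varieties is not constant, so its differential at that point is nonzero. A suitable formal arc through the point gives a deformation of $(X,F)$ which is nontrivial on $X$. \qed

\end{document}
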